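\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\tmf}{{\rm tmf}}
\newcommand{\BPP}[1]{{\rm BP}\langle#1\rangle}
\newcommand{\comp}[1]{{#1}^\wedge}
\newcommand{\pow}[1]{[\![{#1}]\!]}
\newcommand{\laur}[1]{(\!({#1})\!)}
\newcommand{\ksm}{\mathbin{\widehat{\wedge}}}

\title{Truncated Brown-Peterson spectra of height $2$\\
from cells and \'etale extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the criterion of Lawson and Naumann for the
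existence and uniqueness of $E_\infty$-forms of $\BPP{2}$. Their
$K(1)$-local obstruction theory is replaced by one pushout of free
$E_\infty$-rings and one ind-\'etale extension. The example
$\tmf_1(3)$ at the prime $2$ is recovered.

{\sf MSC: 55P43, 55N22 and 14L05}
\end{abstract}

\tableofcontents

\section{Introduction}

The truncated Brown-Peterson spectrum $\BPP{n}$ at a prime $p$ has
coefficient ring $\mb Z_{(p)}[v_1,\ldots,v_n]$. The question of how
commutative it can be made is an old one, and it matters for
computations in algebraic $K$-theory. Forms of $\BPP{n}$ with an
$E_3$-structure exist at all heights \cite{HW}. At height $2$, Lawson
and Naumann reduced the existence of an $E_\infty$-structure to an
algebraic condition, and deduced the following.

\begin{thm}[{\cite[Theorem 1.1]{LN}}]\label{thm:two}
There is a $2$-local complex oriented $E_\infty$-ring
$\tmf_1(3)_{(2)}$ whose homotopy is the polynomial $\mb Z_{(2)}$-algebra
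on the images of the Hazewinkel generators $v_1$ and $v_2$. Among
complex oriented $E_\infty$-rings, it is determined up to equivalence
by the isomorphism class of its coefficient ring and formal group law.
\end{thm}

Their general result \cite[Theorem 7.1]{LN} is Theorem~\ref{thm:main}
below. It concerns any prime and any formal group law over
$\mb Z_{(p)}[v_1,v_2]$ resembling that of $\BPP{2}$. Put
$w=v_2/v_1^{p+1}$. The $K(1)$-localization $F$ of the $K(2)$-local
realization has a power operation $\theta$ on $\pi_0F$, and an
$E_\infty$-realization exists precisely when $\theta$ preserves the
subring $\comp{\mb Z_p[w]}_p$. It is then unique.

In this paper we prove both theorems, using no result from \cite{LN}.
We keep the chromatic fracture strategy of that paper. Its hard step is
to realize the subring $B=\comp{\mb Z_p[w]}_p[v_1^{\pm1}]$ of $\pi_*F$,
uniquely, by a map of $E_\infty$-rings $T\to F$. We do so by treating
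the operation $\theta$ and the formal group one after the other.
\begin{itemize}
\item Write $\theta(w)=f(w)$, and let $S_f$ be the $K(1)$-local
$E_\infty$-ring with one generator $w$ and this one relation. Its
$p$-adic $K$-theory is $\comp{\mb Z_p[w]}_p$ in degree zero. The formal
group plays no part here.
\item The $K$-theory that $T$ ought to have is ind-\'etale over that of
$S_f$. It is therefore realized canonically, together with its Adams
operations. The operation $\theta$ plays no part here.
\item The ring $T$ is the homotopy fixed point spectrum of the Adams
operations. The first two steps have universal properties, and these
give both the map to $F$ and the uniqueness.
\end{itemize}

This removes the Goerss-Hopkins obstruction theory for
$\theta$-algebras and the associated Andr\'e-Quillen cohomology. It also
removes Cooke's obstruction theory for group actions, continuous
homotopy fixed points, and the Oort-Tate classification. We never have
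to define $\theta$ on the Igusa tower, so the relation between power
operations and isogenies is needed only for the example. At the
$K(2)$-local stage we rely, as \cite{LN} does, on the theorems of
Goerss-Hopkins-Miller and Baker-Richter.

The ingredients have a history. Attaching an $E_\infty$-cell to impose
a relation $\theta(w)=f(w)$ is the last step in Hopkins' construction of
$L_{K(1)}\tmf$ \cite{Hopkins,Laures}. There the cell is attached after
killing a class in $\pi_{-1}$ of the $K(1)$-local sphere; here it is
attached first. Twisting $K$-theory by a $\mb Z_p^\times$-torsor goes
back to Morava \cite{Morava}, and an $E_\infty$-version is in the
appendix of \cite{LN2}. The description of $K$-theory by the Igusa tower
is standard \cite{Behrens}. Our contribution is to combine these, by
performing the twist over $S_f$. The $K(2)$-local step, the two pullback
squares and the example follow \cite{LN}, and the formula behind the
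example is Rezk's \cite{Rezk}. The spectrum $\tmf_1(3)$ can also be
obtained from the general theory of Hill and Lawson \cite{HL}, which
rests on $K(1)$-local obstruction theory.

Section~\ref{sec:power} constructs $S_f$, and
Section~\ref{sec:problems} describes the realization problems.
Sections~\ref{sec:k2}, \ref{sec:k1} and~\ref{sec:k0} solve them one
chromatic layer at a time. Section~\ref{sec:two} proves
Theorem~\ref{thm:two}.

We work in the $\infty$-category of $p$-local $E_\infty$-rings, and write
$X_*$ for $\pi_*X$. An orientation is a map $MU\to X$ of homotopy ring
spectra. Graded groups are completed degreewise, and ``complete'' means
$p$-adically complete. The homotopy groups of a $p$-complete spectrum
are Ext-$p$-complete, and so are complete if they are torsion-free.

\section{Power operations}\label{sec:power}

In this section we construct the ring $S_f$. Let $K$ be $p$-adic complex
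$K$-theory, with $K_*=\mb Z_p[\beta^{\pm1}]$, and let $\ksm$ be the
$K(1)$-local smash product. For $K$-modules, $K(1)$-localization is
$p$-completion. We recall the following facts.

\begin{thm}[McClure, Hopkins; {\cite[Chapter IX]{BMMS}, \cite{Hopkins}}]
\label{thm:theta}\
\begin{enumerate}
\item For $K(1)$-local $E_\infty$-rings $X$ there is a natural operation
$\theta$ on $X_0$ such that $\psi(x)=x^p+p\theta(x)$ is a ring
endomorphism. If $I$ denotes the transfer ideal, then
$X^0\to X^0(B\Sigma_p)/I$ is an isomorphism, and it identifies $\psi$
with the total power operation.
\item If $\mb P$ is the free $K(1)$-local $E_\infty$-ring on a class $w$
of degree zero, then
\[
\pi_*(K\ksm\mb P)=\comp{K_*[w_0,w_1,w_2,\ldots]}_p,\qquad w_n=\theta^n(w).
\]
\end{enumerate}
\end{thm}

A series $f\in\comp{\mb Z_p[w]}_p$ can be evaluated, naturally, at any
$x\in X_0$. Indeed, evaluation $\mb Z[w]\to X_0$ extends uniquely to the
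Ext-$p$-completion of $\mb Z[w]$.

\begin{prop}\label{prop:cell}
For each $f\in\comp{\mb Z_p[w]}_p$ there is a $K(1)$-local
$E_\infty$-ring $S_f$, with a class $w\in\pi_0S_f$, having the following
properties.
\begin{enumerate}
\item If $X$ is a $K(1)$-local $E_\infty$-ring with $X_1=0$, then
evaluation at $w$ is a bijection
$\pi_0\Map(S_f,X)\to\{x\in X_0\mid\theta(x)=f(x)\}$.
\item We have $\pi_*(K\ksm S_f)=\comp{K_*[w]}_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r=\theta(w)-f(w)\in\pi_0\mb P$. Define $S_f$ to be the
$K(1)$-local pushout of
\[
L_{K(1)}\mb S\xleftarrow{\ 0\ }\mb P\xrightarrow{\ r\ }\mb P,
\]
where each map is labelled by the image of the generator. Then
$\Map(S_f,X)$ is the fiber over $0$ of a self-map of $\Omega^\infty X$
which induces $x\mapsto\theta(x)-f(x)$ on $\pi_0$. This proves the
first item.

For the second, let
$\Lambda_n=\comp{\mb Z_p[w_0,\ldots,w_n]}_p\subseteq\pi_0(K\ksm\mb P)$
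and $r_n=\theta^n(r)$. Since $\psi(w_i)=w_i^p+pw_{i+1}$, both $\psi$ and
$\theta$ carry $\Lambda_n$ into $\Lambda_{n+1}$. Moreover,
$\theta(a+b)-\theta(a)-\theta(b)$ is an integral polynomial in $a$ and
$b$. Starting from $r_0=w_1-f(w_0)$, induction gives
\[
r_n\in w_{n+1}+\Lambda_n.
\]
Hence $w,r_0,r_1,\ldots$ are polynomial generators of
$\pi_0(K\ksm\mb P)/p$.

The map $K\ksm r$ sends $w_n$ to $r_n$. It therefore makes its target
the $p$-completion of a free module over its source, with basis
$1,w,w^2,\ldots$, as can be checked on mod $p$ homotopy. After base
change along $K\ksm 0$, we find that $K\ksm S_f$ is the $p$-completion
of the free $K$-module on the same classes.
\end{proof}

\section{Realization problems}\label{sec:problems}

We now recall the setting of \cite{LN}. The $p$-series of a graded
formal group law determines classes $v_1$ modulo $p$ and $v_2$ modulo
$(p,v_1)$, in degrees $2p-2$ and $2p^2-2$.

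\begin{defn}
A \emph{realization problem} is a nonnegatively graded, degreewise
finite free $\mb Z_{(p)}$-algebra $A$ with a graded formal group law
$\mb G$, such that $p,v_1,v_2$ is a regular sequence with quotient
$\mb F_p$.

A \emph{solution for} a graded $A$-algebra $C$ is an oriented
$E_\infty$-ring $X$ with an identification $X_*=C$ under which its
formal group law is the image of $\mb G$. An \emph{equivalence} of
solutions is an equivalence of $E_\infty$-rings inducing the identity
of $C$. If $C$ is not mentioned, it is $A$.
\end{defn}

\begin{rmk}\label{rmk:iso}
For $C=A$, nothing changes if the formal group law of $X$ is only
required to be isomorphic to $\mb G$. A homogeneous isomorphism has
leading coefficient $\lambda\in\mb Z_{(p)}^\times$. Composing with
$[\lambda^{-1}]_{\mb G}$ makes it strict, and a strict isomorphism is a
change of orientation.
\end{rmk}

Fix a realization problem, and fix lifts of $v_1$ and $v_2$ to $A$. By
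Nakayama's lemma and a count of ranks, $A=\mb Z_{(p)}[v_1,v_2]$. Define
\[
A_{K(1)}=\comp{(v_1^{-1}A)}_p,\quad
A_{K(2)}=\comp{(v_2^{-1}A)}_{(p,v_1)},\quad
A_{K(2),K(1)}=\comp{(v_1^{-1}A_{K(2)})}_p.
\]
The last ring consists, in degree $(2p-2)n$, of the series
\begin{equation}\label{eq:series}
\sum_{i+(p+1)j=n}c_{ij}v_1^iv_2^j,\qquad
c_{ij}\in\mb Z_p,\quad c_{ij}\to0\text{ as }i\to-\infty,
\end{equation}
and it vanishes in all other degrees. The subring $A_{K(1)}$ is given by
$j\ge0$, and the subring $A_{K(2)}$ by $i\ge0$. With $w=v_2/v_1^{p+1}$,
we have $A_{K(1)}=\comp{\mb Z_p[w]}_p[v_1^{\pm1}]$.

For an oriented ring spectrum $X$ one has
$L_{K(1)}X=\comp{(v_1^{-1}X)}_p$ and
$L_{K(2)}X=\comp{(v_2^{-1}X)}_{(p,v_1)}$ \cite[Section 2]{Hovey}. Thus
$L_{K(n)}$ takes solutions for $A$ to solutions for $A_{K(n)}$ when
$n=1,2$, and $L_{K(1)}$ takes solutions for $A_{K(2)}$ to solutions for
$A_{K(2),K(1)}$.

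The next lemma spares us from carrying orientations through our
constructions.

\begin{lem}\label{lem:orient}
Let $X\to X'$ be a map of $E_\infty$-rings with even, torsion-free
homotopy, such that $X_*\to X'_*$ is injective with torsion-free
cokernel. An orientation of $X'$ lifts to $X$ if its formal group law
has coefficients in $X_*$.
\end{lem}

\begin{proof}
Since $X$ is even, it has an orientation class $z$. The given
orientation class of $X'$ is $h(z)$, where $h$ is a strict isomorphism
between two formal group laws defined over $X_*$. Rationally, $h$ is
the logarithm of the first followed by the exponential of the second.
Its coefficients therefore lie in $(X_*\otimes\mb Q)\cap X'_*=X_*$.
\end{proof}

\section{$K(2)$-local realization}\label{sec:k2}

This stage has no obstruction. By a \emph{Lubin-Tate ring} we mean a
graded ring $E_0[u^{\pm1}]$, $|u|=2$, with a graded formal group law
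whose rescaling by $u$ is a universal deformation of a formal group of
finite height over a perfect field of characteristic $p$. We use two
known results.
\begin{itemize}
\item (Goerss-Hopkins-Miller \cite[Section 7]{GH}.) Every Lubin-Tate ring
is the homotopy of an oriented $E_\infty$-ring. The space of
equivalences between any two such $E_\infty$-rings is discrete. Via
$\pi_*$, it is the set of graded ring isomorphisms which preserve the
formal group law up to strict isomorphism.
\item (Baker-Richter \cite[Part 2]{BR}.) Let $X$ be an $E_\infty$-ring
and $G$ a finite group. Every graded $G$-Galois extension of $X_*$ is
the homotopy of an $E_\infty$-$X$-algebra with an action of $G$.
\end{itemize}
A $G$-Galois extension of rings has no higher $G$-cohomology. So in the
second statement the homotopy fixed point spectrum is $X$.

\begin{thm}\label{thm:k2}
There is a solution $R_{K(2)}$ for $A_{K(2)}$, and it is unique up to
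equivalence.
\end{thm}

\begin{proof}
Let $q=p^2-1$ and $u_1=v_1u^{1-p}$, and put
\[
E_*=\big(\mb W(\mb F_{p^2})\otimes_{\mb Z_p}A_{K(2)}\big)[u]/(u^q-v_2)
=\mb W(\mb F_{p^2})\pow{u_1}[u^{\pm1}].
\]
This is an unramified quadratic extension of $A_{K(2)}$ followed by a
Kummer extension. It is Galois with group $G=\mu_q\rtimes\Gal$, where
$\mu_q$ rescales $u$ and $\Gal=\Gal(\mb F_{p^2}/\mb F_p)$ fixes $u$.

After rescaling by $u$, the $p$-series of $\mb G$ has leading term
$u_1z^p$ modulo $p$, and $z^{p^2}$ modulo $(p,u_1)$. Hence $E_*$ is a
Lubin-Tate ring \cite{LT}. It is realized by an oriented $E_\infty$-ring
$E$, and the action of $G$ lifts to $E$. Then $R_{K(2)}=E^{hG}$ has
homotopy $A_{K(2)}$, and it is a solution by Lemma~\ref{lem:orient}.

Given any solution $X$, realize the Galois extension $X_*\to E_*$ by an
$X$-algebra $E'$ with $G$-action. Since the spaces of equivalences are
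discrete, the identity of $E_*$ lifts to a $G$-equivariant equivalence
$E'\simeq E$. Passing to homotopy fixed points gives an equivalence of
solutions $X\simeq R_{K(2)}$.
\end{proof}

From now on, $F=L_{K(1)}R_{K(2)}$. This is a solution for
$A_{K(2),K(1)}$, and it gives the degree zero part of that ring an
operation $\theta$ depending only on $(A,\mb G)$.

\section{$K(1)$-local realization}\label{sec:k1}

In this section we realize the inclusion $A_{K(1)}\subseteq F_*$. Let
$\mu\subseteq\mb Z_p^\times$ be the group of roots of unity, so that
$\mb Z_p^\times=\mu\times(1+2p)^{\mb Z_p}$. The \emph{discrete} group
\[
\Gamma=\mu\times(1+2p)^{\mb Z}
\]
acts on the $E_\infty$-ring $K$ by Adams operations.

\subsection{$K$-theory at height $1$}

Let $B$ be either $A_{K(1)}$ or $A_{K(2),K(1)}$. Thus
$B=B_0[v_1^{\pm1}]$, with $B_0$ complete and torsion-free. Define
\[
V(B)=\comp{(K_*MU\otimes_{MU_*}B)}_p=V(B)_0[\beta^{\pm1}],
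\]
with $\mb Z_p^\times$ acting through $K$. By Landweber exactness,
$K_*MU$ is flat over $MU_*$, so $V(B)$ is torsion-free. If $X$ is a
solution for $B$, then $K_*X=K_*MU\otimes_{MU_*}B$, and hence
\begin{equation}\label{eq:ktheory}
\pi_*(K\ksm X)=V(B).
\end{equation}
This identification is equivariant, and is natural for maps that
preserve orientations.

\begin{lem}\label{lem:igusa}\
\begin{enumerate}
\item The ring $V(B)_0/p$ is the union of a sequence of finite \'etale
$B_0/p$-algebras.
\item We have $H^0(\Gamma;V(B))=B$, and $H^s(\Gamma;V(B))=0$ for $s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bar V=V(B)/p$ and $\bar B=B/p$. By Quillen's theorem, the
ungraded $\bar B$-algebra $\bar V$ classifies isomorphisms from
$\widehat{\mb G}_m$ to $\mb G$. The Adams operations act through
${\rm Aut}(\widehat{\mb G}_m)=\mb Z_p^\times$. As $v_1$ is a unit,
$\mb G$ has exact height $1$ over $\bar B$. Lazard's theorem
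(\cite{Lazard}; see \cite[Lecture 14]{LurieC}) then says that these
isomorphisms form a pro-\'etale $\mb Z_p^\times$-torsor. That is,
$\bar V$ is the union of the subrings $J_n=\bar V^{1+p^n\mb Z_p}$, and
$J_n$ is Galois over $\bar B$ with group $(\mb Z/p^n)^\times$.

Each $J_n$ is graded. Let $\lambda\in\mb F_p^\times$ act on it as
$\lambda^j$ in degree $2j$. This action fixes $\bar B$, and its ring of
invariants is $(J_n)_0[v_1^{\pm1}]$. The invariants of a finite \'etale
algebra under a finite group are again finite \'etale. Setting $v_1=1$,
we find that $(J_n)_0$ is finite \'etale over $B_0/p$. This proves the
first item.

The group $\Gamma$ is finitely generated abelian, so $\mb Z$ has a
resolution by finitely generated free $\mb Z[\Gamma]$-modules. Use it to
compute cohomology. The second item then asserts the exactness of an
augmented complex of complete torsion-free groups. It suffices to check
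this modulo $p$, and after the faithfully flat base change
$\bar B\to\bar V$. This replaces the coefficients by
\[
\bar V\otimes_{\bar B}\bar V=C(\mb Z_p^\times,\bar V),
\]
the locally constant functions, with $\Gamma$ acting by translation.

This module is coinduced for $\mu$. Its $\Gamma$-cohomology is therefore
given by the kernel and cokernel of the operator
$h(x)\mapsto h(x+1)-h(x)$ on $C(\mb Z_p,\bar V)$. The kernel consists of
the constants. The cokernel vanishes: if $h$ has period $p^n$, then
$x\mapsto h(0)+\cdots+h(x-1)$ has period $p^{n+1}$, because
$p\bar V=0$.
\end{proof}

By the homotopy fixed point spectral sequence, every solution $X$ for
$B$ therefore satisfies
\begin{equation}\label{eq:descent}
X\xrightarrow{\ \simeq\ }(K\ksm X)^{h\Gamma}.
\end{equation}

\subsection{\'Etale extensions}

We use the following form of \'etale rigidity \cite[Section 7.5]{HA}.
If $Y$ is an $E_\infty$-ring and $J$ is an \'etale $Y_0$-algebra, then
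there is a $Y$-algebra $Y_J$ with homotopy $J\otimes_{Y_0}Y_*$. For every
$Y$-algebra $Z$, the map $\Map_Y(Y_J,Z)\to\Hom_{Y_0}(J,Z_0)$ is an
equivalence.

\begin{lem}\label{lem:etale}
Let $Y$ be a $p$-complete $E_\infty$-ring with torsion-free homotopy.
Let $V$ be a complete torsion-free $Y_0$-algebra such that $V/p$ is the
union of a sequence of finite \'etale $Y_0/p$-algebras. Suppose that
$\Gamma$ acts compatibly on $Y$ and $V$.

Consider pairs $(Z,\phi)$, where $Z$ is a $\Gamma$-equivariant
$p$-complete $Y$-algebra with torsion-free homotopy and
$\phi\co V\to Z_0$ is an equivariant map of $Y_0$-algebras. The
$\infty$-category of such pairs has an initial object, and its homotopy
is $\comp{(V\otimes_{Y_0}Y_*)}_p$.
\end{lem}

\begin{proof}
First ignore the actions, and call the resulting $\infty$-category of
pairs $\mathcal D$. Since $Y_0$ and $V$ are complete, the given sequence
lifts uniquely to a sequence $J_1\to J_2\to\cdots$ of finite \'etale
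$Y_0$-algebras mapping to $V$. The map $\varinjlim J_n\to V$ is a mod
$p$ isomorphism of torsion-free rings, so $V$ is the completion of its
source.

Let $W$ be the $p$-completion of $\varinjlim Y_{J_n}$. It has the stated
homotopy, and for $Z$ as above
\[
\Map_Y(W,Z)\simeq\varprojlim\Hom_{Y_0}(J_n,Z_0)=\Hom_{Y_0}(V,Z_0).
\]
Thus $W$ is initial in $\mathcal D$.

The actions on $Y$ and $V$ give an action of $\Gamma$ on $\mathcal D$,
and the equivariant pairs form $\mathcal D^{h\Gamma}$. The space of
initial objects of $\mathcal D$ is contractible, so $W$ lifts to
$\mathcal D^{h\Gamma}$. Mapping spaces out of this lift are homotopy
fixed points of contractible spaces, so it is again initial.
\end{proof}

\subsection{The chromatic attaching map}

\begin{thm}\label{thm:k1}
Suppose that $\theta(w)\in(A_{K(1)})_0$. Then there is a map $T\to F$ of
$K(1)$-local $E_\infty$-rings which identifies $T_*$ with
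$A_{K(1)}\subseteq F_*$. Any two such are equivalent over $F$.
\end{thm}

\begin{proof}
Put $B=A_{K(1)}$, and write $\theta(w)=f(w)$ with
$f\in B_0=\comp{\mb Z_p[w]}_p$. By Proposition~\ref{prop:cell} there is
a map $s\co S_f\to F$ sending $w$ to $w$, and it is unique up to
homotopy.

Let $Y=K\ksm S_f$, with $\Gamma$ acting through $K$. By the same
proposition $Y_*=B_0[\beta^{\pm1}]$, and $\Gamma$ acts trivially on
$Y_0=B_0$. By Lemma~\ref{lem:igusa} we may apply Lemma~\ref{lem:etale}
to $Y$ and $V=V(B)_0$. Let $W$ be the initial object. Then
$W_*=V(B)_0[\beta^{\pm1}]=V(B)$, equivariantly. Define
\[
T=W^{h\Gamma}.
\]
This is a $K(1)$-local $E_\infty$-ring, and $T_*=B$ by
Lemma~\ref{lem:igusa}.

The map $s$ makes $K\ksm F$ an equivariant $Y$-algebra. By
(\ref{eq:ktheory}), the inclusion $B\subseteq F_*$ gives an equivariant
map $V(B)_0\to\pi_0(K\ksm F)$. It is a map of $Y_0$-algebras because it
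preserves $w$. Since $W$ is initial, we obtain an equivariant map
$W\to K\ksm F$, which induces $V(B)\to V(F_*)$ on homotopy. By
(\ref{eq:descent}), its homotopy fixed points form a map $T\to F$. This
map induces the inclusion of $B$.

Now let $j\co T'\to F$ be any map as in the statement. By
Lemma~\ref{lem:orient} the orientation of $F$ lifts to $T'$, making
$T'$ a solution for $B$. As $j$ is injective on homotopy, the relation
$\theta(w)=f(w)$ holds in $T'_0$. Proposition~\ref{prop:cell} then gives
a map $S_f\to T'$ whose composite with $j$ is homotopic to $s$. Choose
such a homotopy.

Then $K\ksm T'$, with the identification $V(B)_0=\pi_0(K\ksm T')$, is a
pair as in Lemma~\ref{lem:etale}, and $K\ksm j$ is a map of pairs. The
map out of the initial object $W$ therefore factors equivariantly as
\[
W\to K\ksm T'\to K\ksm F.
\]
On homotopy fixed points this factors $T\to F$ as $T\to T'\to F$. Both
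$T_*$ and $T'_*$ map isomorphically onto $B$, so $T\to T'$ is an
equivalence.
\end{proof}

\section{$K(0)$-local realization}\label{sec:k0}

It remains to assemble the pieces.

\begin{thm}\label{thm:main}
A realization problem $(A,\mb G)$ is solvable if and only if $\theta$
maps the subring $(A_{K(1)})_0$ of $(A_{K(2),K(1)})_0$ to itself. Any
two solutions are equivalent.
\end{thm}

\begin{proof}
Suppose that $X$ is a solution. Theorem~\ref{thm:k2} gives an
equivalence of solutions $L_{K(2)}X\simeq R_{K(2)}$, and hence a
commutative square of $E_\infty$-rings
\begin{equation}\label{eq:square}
\begin{array}{ccc}
X&\longrightarrow&R_{K(2)}\\
\downarrow&&\downarrow\\
L_{K(1)}X&\longrightarrow&F.
\end{array}
\end{equation}
On homotopy, the lower map is the inclusion
$A_{K(1)}\subseteq A_{K(2),K(1)}$. Naturality of $\theta$ shows that the
condition is necessary.

Assume the condition, and take $T\to F$ from Theorem~\ref{thm:k1}.
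Define
\[
\widehat R=\tau_{\ge0}\big(T\times_FR_{K(2)}\big).
\]
A monomial $v_1^iv_2^j$ of nonnegative degree has $i\ge0$ or $j\ge0$.
By (\ref{eq:series}), the map $A_{K(1)}\oplus A_{K(2)}\to F_*$ is thus
onto in nonnegative degrees. The Mayer-Vietoris sequence gives
\[
\widehat R_*=A_{K(1)}\cap A_{K(2)}=\mb Z_p[v_1,v_2].
\]

Let $R_{\mb Q}$ be the free rational $E_\infty$-ring on classes $v_1$
and $v_2$ of degrees $2p-2$ and $2p^2-2$. Its homotopy is
$\mb Q[v_1,v_2]$. There is a map $R_{\mb Q}\to\widehat R[1/p]$
preserving $v_1$ and $v_2$, unique up to homotopy. Define
\[
R=R_{\mb Q}\times_{\widehat R[1/p]}\widehat R.
\]
Since $\mb Q+\mb Z_p=\mb Q_p$ and $\mb Q\cap\mb Z_p=\mb Z_{(p)}$, the map
$R\to R_{K(2)}$ identifies $R_*$ with $A$. The quotient $A_{K(2)}/A$ is
torsion-free, so $R$ is a solution by Lemma~\ref{lem:orient}.

Finally, let $X$ be any solution. By Theorem~\ref{thm:k1}, the lower map
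of (\ref{eq:square}) is equivalent over $F$ to $T\to F$. As $X$ is
connective, the square gives a map $X\to\widehat R$ inducing the
inclusion of $A$. The classes $v_1,v_2\in X_*$ give an equivalence
$R_{\mb Q}\simeq X[1/p]$. By freeness, it is compatible up to homotopy
with the maps to $\widehat R[1/p]$. We obtain a map $X\to R$ inducing
the identity of $A$.
\end{proof}

\section{Computing $\theta$ and the proof of Theorem~\ref{thm:two}}
\label{sec:two}

Now let $p=2$. Take $A=\mb Z_{(2)}[a,b]$ with $|a|=2$ and $|b|=6$. Let
$\mb G$ be the formal group law of the curve $y^2+axy+by=x^3$ in the
coordinate $z=-x/y$. The standard expansion \cite[IV.1]{Silverman} gives
\[
[2](z)=2z-az^2-7bz^4+\cdots.
\]
So $(A,\mb G)$ is a realization problem, and we may take $v_1=a$ and
$v_2=b$.

In the notation of Theorem~\ref{thm:k2}, $R_{K(2)}$ maps to
$\mathcal E=E^{h\Gal}$. This has homotopy $\mb Z_2\pow t[u^{\pm1}]$,
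where $a=tu$ and $b=u^3$. It is the Lubin-Tate spectrum for the formal
group of the elliptic curve
\[
C_t\co\ y^2+txy+y=x^3.
\]

\subsection{The total power operation}

Let $D=\mathcal E^0(B\Sigma_2)/I$, and let $P\co\mathcal E^0\to D$ be
the total power operation. By Strickland \cite{Strickland}, $D$ is free
of rank $3$ over $\mathcal E^0$ and classifies rank $2$ subgroups of the
formal group $\widehat C_t$. By Ando, Hopkins and Strickland
\cite[Section 12]{AHS}, $P$ classifies the quotient by the universal
subgroup, in the following sense. Suppose that
$\widehat C_t\to\widehat C_{t'}$ is an isogeny of degree $2$ over a
complete local $\mathcal E^0$-algebra $D'$, with $t'$ in the maximal
ideal, which reduces to Frobenius over the residue field. If
$\kappa\co D\to D'$ classifies its kernel, then $\kappa(P(t))=t'$.

The next formula is due to Rezk \cite[Sections 3 and 4]{Rezk}. His note
does not give complete proofs, so we include a verification.

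\begin{prop}\label{prop:rezk}
We have $D\cong\mb Z_2\pow t[d]/(d^3-td-2)$, and $P(t)=e^2+d$, where
$e=t-d^2$.
\end{prop}

\begin{proof}
Let $D'=\mb Z_2\pow t[d]/(d^3-td-2)$ and $t'=e^2+d$. Then $de=-2$, and
$D'$ is a regular local ring with maximal ideal $(d,e)$. Over its
fraction field, put $\eta=2y+tx+1$. The equation of $C_t$ becomes
\[
\eta^2=4x^3+(tx+1)^2=(1+d^2x)\big(1+(d^2+2e)x+e^2x^2\big),
\]
and that of $C_{t'}$ is obtained by exchanging $d$ and $e$. Set
\[
x'=\frac{x(x-d)}{1+d^2x},\qquad
\eta'=\frac{\eta\,(1+ex-dx^2)}{(1+d^2x)^2}.
\]
Expanding, and using $de=-2$, we find
\begin{align*}
1+e^2x'&=\frac{1+(d^2+2e)x+e^2x^2}{1+d^2x},\\
1+(e^2+2d)x'+d^2x'^2&=\frac{(1+ex-dx^2)^2}{(1+d^2x)^2}.
\end{align*}
The product of the right-hand sides is $\eta'^2$, so we have defined an
isogeny $C_t\to C_{t'}$ of degree $2$. It preserves the point
$(x,y)=(0,0)$. The nonzero point of its kernel is
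$(x,y)=(-d^{-2},-d^{-3})$, where $z=-d$.

A homomorphism of elliptic curves over the fraction field of a normal
noetherian domain extends over that domain \cite[I.2.7]{FC}. So the
isogeny extends over $D'$. The special fiber $y^2+y=x^3$ is
supersingular, and there the isogeny is Frobenius followed by an
automorphism over $\mb F_2$ fixing $(0,0)$. Such an automorphism has the
form $(x,y)\mapsto(x,y+\epsilon x)$, and the equation forces
$\epsilon=0$.

Thus $\kappa(P(t))=t'$, where $\kappa\co D\to D'$ classifies the kernel.
This kernel is cut out by the polynomial $z(z+d)$, so $d$ is in the
image of $\kappa$. Hence $\kappa$ is a surjection between free modules
of rank $3$, and is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $L=\pi_0L_{K(1)}\mathcal E=\comp{\mb Z_2\laur t}_2$. The map
$F_0\to L$ is injective, commutes with $\psi$, and sends $w$ to
$t^{-3}$. By Theorem~\ref{thm:theta} and naturality of the total power
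operation, there is an $\mathcal E^0$-algebra map $D\to L$ taking $P(t)$
to $\psi(t)$. We keep the names $d$ and $e$ for their images in $L$.

In the field $L/2=\mb F_2\laur t$ we have $d(d^2-t)=0$, and $t$ is not a
square. So $d=-2c/t$ for some $c\in L$. The relations $de=-2$ and
$t=d^2+e$ become
\[
ce=t,\qquad c=1+4wc^3.
\]
The map $c\mapsto1+4wc^3$ is a $2$-adic contraction of $L$ which
preserves the closed subring $\comp{\mb Z_2[w]}_2$. Its fixed point $c$
therefore lies in this subring. Now
$\psi(t)=e^2+d=t^2c^{-2}(1-2wc^3)$, and so
\[
\psi(w)=\frac{w^2c^6}{(1-2wc^3)^3}\in\comp{\mb Z_2[w]}_2.
\]
By continuity, $\psi$ preserves $(A_{K(1)})_0=\comp{\mb Z_2[w]}_2$. The
quotient of $F_0$ by this subring is torsion-free, so $\theta$ preserves
it as well.

Theorem~\ref{thm:main} now provides a solution, which we call
$\tmf_1(3)_{(2)}$. The Hazewinkel generators map to lifts of the classes
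$v_1$ and $v_2$, so they are polynomial generators of $A$. By
Remark~\ref{rmk:iso}, any oriented $E_\infty$-ring with isomorphic
coefficient ring and formal group law can be made into a solution, and
is therefore equivalent to $\tmf_1(3)_{(2)}$. \qed

\end{document}
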